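\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{On the combinatorics of the NLS, mKdV and KdV flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the coefficients of all flows of the nonlinear Schr\"odinger,
modified Korteweg--de Vries and Korteweg--de Vries hierarchies count set
partitions in which each block overlaps the next one. The lattice walks behind
these partitions give a combinatorial proof that the flows commute, and a
formula for all mixed time derivatives of a solution.
\end{abstract}

\hfill\begin{minipage}{110mm}\small
`What's one and one and one and one and one and one and one and one and one
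and one?' `I don't know,' said Alice. `I lost count.'\smallskip

\rightline{Carroll, Through the Looking-Glass}
\end{minipage}

\section{Introduction}

Many integrable equations have positive integer coefficients, and one may ask
what these integers count. For the potential Burgers hierarchy they count set
partitions with given block sizes \cite{Lambert}. Adler \cite{Adler15} found
classes of partitions related to the Ibragimov--Shabat and Korteweg--de Vries
(KdV) hierarchies. In \cite{Adler16} he added the Kaup--Broer hierarchy, which
is gauge equivalent to the nonlinear Schr\"odinger (NLS) one.

In the KdV and Kaup--Broer cases these results are weaker than the Burgers
prototype in two respects. First, the monomial of a partition is defined by the
sequence of operations which builds the partition, and cannot be read from its
block sizes. Second, what is interpreted is the solution of a Riccati equation
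rather than the flows. It is noted in \cite[section 5.3]{Adler16} that no
interpretation is known for the polynomials which define the KdV flows. The
paper \cite{Adler15} also asks for the combinatorics of the modified KdV (mKdV)
and NLS equations, and for a combinatorial proof of commutativity. Such a proof
is given in \cite{Adler16} for the potential Burgers hierarchy.

We remove both limitations and answer these questions by means of one class of
partitions, see table \ref{t:contents}. The main results are theorem
\ref{th:flows} on the flows and theorem \ref{th:comm} on their commutativity.
They hold for non-commuting fields, and so they cover the matrix equations as
well. In particular, no coefficient of an NLS flow is negative, and we
determine exactly which ones vanish.

\begin{table}[ht]
\caption{Hierarchies and the objects which they count.}\label{t:contents}
\centering\small\medskip
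\begin{tabular}{lll}
\hline
Polynomials & Objects & Result\\
\hline
NLS, Riccati series & marked chains & theorem \ref{th:ric}\\
NLS and mKdV flows & marked chains with even sealed joints
 & theorem \ref{th:flows}, corollary \ref{c:mkdv}\\
KdV, Riccati series & chains, by block sizes & theorem \ref{th:kdv}\\
KdV flows & sequences of even chains, by block sizes & theorem \ref{th:kdv}\\
Mixed time derivatives & walks with conditions on the height
 & theorems \ref{th:comm}, \ref{th:mixed}\\
\hline
\end{tabular}
\end{table}

Explicit formulae of other kinds are known for the KdV flows
\cite{GD,Schimming,AS}. Particular families of NLS coefficients are computed in
\cite{LW}. In \cite{Malham,BM} the coefficients of the non-commutative
hierarchies are characterized as solutions of linear systems in an algebra of
compositions. The tools which we borrow are the symbolic representation
\cite{GD}, the coding of partitions by labelled paths \cite{FS}, Claesson's
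monotone version of this coding \cite{Claesson}, and an involution of the
Bender--Knuth type \cite{BK}. The algebraic pattern of section \ref{s:several}
is due to Dimakis and M\"uller-Hoissen \cite{DM1,DM2}.

\section{Nonlinear Schr\"odinger hierarchy}

\subsection{Recurrence relations}

Let $q_k=D^k(q)$ and $r_k=D^k(r)$, where $D=\partial/\partial x$, be
non-commuting variables. The NLS hierarchy (see \cite{AKNS} for the scalar
case) consists of the flows
\begin{equation}\label{nls}
 q_{t_n}=K_n,\qquad r_{t_n}=-\bar K_n,\qquad n=0,1,2,\dots
\end{equation}
Here $K_0=q$, $\bar K_0=r$ and
\begin{equation}\label{rec}
\begin{aligned}
 D(U_n)&=K_nr-q\bar K_n,&\qquad K_{n+1}&=D(K_n)+U_nq+qV_n,\\
 D(V_n)&=rK_n-\bar K_nq,& \bar K_{n+1}&=-D(\bar K_n)+rU_n+V_nr,
\end{aligned}
\end{equation}
where the polynomials $U_n,V_n$ have no constant terms. These relations have at
most one solution, and its existence will be seen in statement \ref{st:sym}.
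The conserved densities are the traces of $r\gamma_n$, where
$\gamma=\sum_{n\ge0}\gamma_nz^{-n-1}$ solves the Riccati equation
$z\gamma=q+D(\gamma)+\gamma r\gamma$, that is,
\begin{equation}\label{ric}
 \gamma_0=q,\qquad
 \gamma_{n+1}=D(\gamma_n)+\sum_{s=0}^{n-1}\gamma_sr\gamma_{n-1-s}.
\end{equation}
Table \ref{t:nls} lists the first polynomials. Positivity is evident for
$\gamma_n$. It is not evident for $K_n$, since (\ref{rec}) involves both
subtraction and integration.

\begin{table}[ht]
\caption{Polynomials $\gamma_n$ and $K_n$ (weight $w(q_k)=w(r_k)=k+1$).}
\label{t:nls}
\begin{align*}
 \gamma_1&=q_1,\qquad \gamma_2=q_2+qrq,\qquad
 \gamma_3=q_3+(2q_1rq+qr_1q+2qrq_1)\\[3pt]
 K_1&=q_1,\qquad K_2=q_2+2qrq,\qquad K_3=q_3+(3q_1rq+3qrq_1)\\
 K_4&=q_4+(4q_2rq+2qr_2q+4qrq_2+2q_1r_1q+6q_1rq_1+2qr_1q_1)+6qrqrq
\end{align*}
\end{table}

In all these monomials the letters $q$ and $r$ alternate. Given an alternating
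word of length $L\ge1$, we put commuting variables $c_0,\dots,c_L$, called
\emph{nodes}, at its two ends and between its letters. We also name the nodes
by consecutive terms of the sequence
\[
 a_0,\ b_0,\ a_1,\ b_1,\ a_2,\ \dots
\]
in such a way that each $q$ stands between some $a_l$ and $b_l$, and each $r$
between some $b_{l-1}$ and $a_l$. A common shift of subscripts is immaterial.
Thus the nodes form two lists $A$ and $B$.

The \emph{symbol} of the monomial whose $l$-th letter is differentiated $k_l$
times is $\prod_l(c_l-c_{l-1})^{k_l}$. This identifies the differential
polynomials based on a given word with the translation invariant polynomials in
its nodes. The derivation $D$ multiplies the symbol by $c_L-c_0$. If a product
of two monomials alternates, then its symbol is the product of their symbols,
with one node in common.

\subsection{Generating operations for walks}

Let $A$ and $B$ be any two lists of nodes. A \emph{state} is a pair
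$(a,b)\in A\times B$. We consider three operations on states:
\begin{itemize}
\item[---] the \emph{up step} replaces $b$ with the next node of $B$ and has
weight $1$;
\item[---] the \emph{down step} replaces $a$ with the next node of $A$ and has
weight $1$;
\item[---] the \emph{level step} preserves the state and has weight $b-a$.
\end{itemize}
A \emph{walk} is a sequence of steps from the pair of first nodes to the pair
of last nodes. Its weight is the product of the weights of the steps. Let
$F_n(A,B)$ be the total weight of the walks of length $n$, and put $F_n=0$ if
one of the lists is empty.

\begin{statement}\label{st:BK}
The polynomial $F_n(A,B)$ does not depend on the order of the nodes in $A$ and
in $B$.
\end{statement}
\begin{proof}
Split each level step into two kinds, of weights $b$ and $-a$. Let $a'$ follow
$a$ immediately in $A$. A walk contains, in this order, some number $i\ge0$ of
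steps of weight $-a$, the step $a\to a'$, and some number $j\ge0$ of steps of
weight $-a'$. Between them there are only up steps and level steps of the first
kind. At the same $i+j+1$ moments of time, make instead $j$ steps of weight
$-a'$, the step $a'\to a$, and $i$ steps of weight $-a$. This is a weight
preserving bijection onto the walks for the list with $a$ and $a'$
interchanged. The list $B$ is treated in the same way.
\end{proof}

We will need later that this bijection changes the state at any given time at
most by replacing one of the two interchanged nodes with the other.

We may now write $F_n(\sigma)$, where $\sigma=A\cup B$ is a set of nodes. Place
any $a\in A$ and any $b\in B$ at the heads of their lists. Sorting the walks by
their first step gives
\begin{equation}\label{first}
 F_{n+1}(\sigma)=(b-a)F_n(\sigma)+F_n(\sigma\setminus a)+F_n(\sigma\setminus b).
\end{equation}

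\begin{statement}\label{st:sym}
The polynomials $K_n$, $U_n$, $V_n$, $\bar K_n$ are based on the words
$q\cdots q$, $q\cdots r$, $r\cdots q$, $r\cdots r$, respectively. On each such
word the symbol is $F_n(c_0,\dots,c_L)$.
\end{statement}
\begin{proof}
Define four polynomials by these symbols. Only finitely many words contribute,
since a walk has $L-1$ non-level steps. For $n=0$ we get $q,0,0,r$. If $c_0$
and $c_L$ belong to different lists, take them as the two nodes in
(\ref{first}). This gives the right column of (\ref{rec}). If they belong to
the same list, write (\ref{first}) for each of them, with a fixed node of the
other list, and subtract. The result is
\[
 (c_L-c_0)F_n(\sigma)
 =\pm\bigl(F_n(\sigma\setminus c_L)-F_n(\sigma\setminus c_0)\bigr),
\]
with plus for the list $A$ and minus for $B$. This is the left column of
(\ref{rec}).
\end{proof}

For the nodes of a word in their natural order, the \emph{height} of the state
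$(a_j,b_i)$ is $i-j$. It is non-negative exactly when $a_j$ precedes $b_i$. A
walk starts at height $0$ or $-1$ according to whether the first letter is $q$
or $r$, and the last letter determines the final height in the same way.

Let $\xi_l=b_l-a_l$ and $\eta_l=a_l-b_{l-1}$. These variables represent the
differentiation of one letter $q$ and of one letter $r$. The weight of a level
step is
\begin{align}
\label{plus}
 b_i-a_j&=\xi_j+\eta_{j+1}+\xi_{j+1}+\dots+\eta_i+\xi_i,&& i\ge j,\\
\label{minus}
 b_i-a_j&=-(\eta_{i+1}+\xi_{i+1}+\dots+\xi_{j-1}+\eta_j),&& i<j.
\end{align}
A \emph{labelled walk} is a walk in which one term of this sum is chosen at
each level step. It represents a single monomial, with a sign.

\subsection{Chains}

The \emph{support} of a block $\beta$ is the real interval
$[\min\beta,\max\beta]$. The elements of $\beta$ other than its minimum and
maximum are called \emph{inner}.

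\begin{definition}
A partition of an interval of integers into blocks $\beta_0,\dots,\beta_d$ of
size at least two is a \emph{chain} if each block overlaps the next one:
\[
 \min\beta_{l-1}<\min\beta_l<\max\beta_{l-1}<\max\beta_l,\qquad l=1,\dots,d.
\]
In a \emph{marked chain}, each inner element of $\beta_l$ which lies in the
support of $\beta_{l-1}$ may carry a bar. The set of marked chains on
$\{0,\dots,n+1\}$ is denoted by $C_n$.
\end{definition}

If $\beta_l$ has $k_l$ unmarked and $\bar k_l$ marked inner elements, we put
\begin{equation}\label{p}
 p(\pi)=q_{k_0}\cdot r_{\bar k_1}q_{k_1}\cdots r_{\bar k_d}q_{k_d}.
\end{equation}
For example, the elements of $C_3$ reproduce $\gamma_3$:
\[
\begin{array}{cccc}
 q_3 & 2q_1rq & qr_1q & 2qrq_1\\[3pt]
 01234 & 013|24 & 03|1\bar24 & 02|134\\
       & 023|14 &            & 03|124
\end{array}
\]

Marked chains are generated by the labelled walks on the words $(qr)^dq$ whose
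height is never negative. Given such a walk of length $n$, put $0$ into
$\beta_0$ and $n+1$ into $\beta_d$. Put $t$ into $\beta_l$ if the $t$-th step
is the up step to $b_l$, the down step from $a_l$, or a level step with the
label $\xi_l$ or $\eta_l$. Mark $t$ if the label is $\eta_l$. For instance, the
chain $014|2\bar357|689$, with the monomial $q_1r_1q_1rq_1$, arises as follows:
\[
\begin{array}{c|cccccccccc}
 \text{step}& &\xi_0&\nearrow&\eta_1&\searrow&\xi_1&\nearrow&\searrow&\xi_2&\\
 \hline
 \beta_0&0&1& &     &4& & & & & \\
 \beta_1& & &2&\bar3& &5& &7& & \\
 \beta_2& & & &     & & &6& &8&9
\end{array}
\]

This map is a bijection onto $C_n$ which preserves the monomial. Indeed, the up
steps give the minima of $\beta_1,\dots,\beta_d$ and the down steps give the
maxima of $\beta_0,\dots,\beta_{d-1}$, both in increasing order. The height
stays non-negative exactly when $\min\beta_l<\max\beta_{l-1}$ for all $l$. By
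(\ref{plus}), the label $\xi_l$ is available exactly when
$\min\beta_l<t<\max\beta_l$, and $\eta_l$ exactly when
$\min\beta_l<t<\max\beta_{l-1}$.

\begin{theorem}\label{th:ric}
The polynomials (\ref{ric}) are $\gamma_n=\sum_{\pi\in C_n}p(\pi)$.
\end{theorem}
\begin{proof}
Fix the word $(qr)^dq$ and consider matrices indexed by its states of
non-negative height, with rows for the source and columns for the target. Let
$T_a$ have the entry $-a$ on the diagonal at $(a,b)$ and the entry $1$ for each
down step. Let $T_b$ have $b$ on the diagonal and $1$ for each up step. Put
$T=T_a+T_b$. The symbol $W_n$ of the sum over $C_n$ is the entry of $T^n$ from
$(a_0,b_0)$ to $(a_d,b_d)$.

The operations in $T_a$ and $T_b$ act on different coordinates. They can
therefore be interchanged, with one exception: at height $0$ one may go up and
then down, but not down and then up. Hence the only non-zero entries of
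$E=T_bT_a-T_aT_b$ are the units from $(a_{l-1},b_{l-1})$ to $(a_l,b_l)$. Since
$TT_a-T_aT=E$, we have
\[
 T^{n+1}=T^nT_b+T_aT^n+\sum_{s=0}^{n-1}T^sET^{n-1-s}.
\]
No allowed up step ends at $(a_d,b_d)$, and no allowed down step starts at
$(a_0,b_0)$. Therefore
\[
 W_{n+1}=(b_d-a_0)W_n+\sum_{s=0}^{n-1}\sum_{l=1}^d
 W_s(a_0,\dots,b_{l-1})\,W_{n-1-s}(a_l,\dots,b_d).
\]
This is the symbol of (\ref{ric}). The set $C_0$ consists of the chain $01$,
which gives $q$.
\end{proof}

\subsection{Joints of chains and the flows}

The flows involve all walks, including those of negative height, and the
cancellations caused by the sign in (\ref{minus}) have to be resolved.

\begin{definition}
A \emph{joint} of a marked chain is a connected component of the union of the
real intervals $[\min\beta_l,\max\beta_{l-1}]$, $l=1,\dots,d$. Its \emph{size}
is the number of integers in it. A joint is \emph{sealed} if every unmarked
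inner element in it belongs to a block $\beta_l$ with $0<l<d$ and lies in the
supports of both $\beta_{l-1}$ and $\beta_{l+1}$.
\end{definition}

Let $s(\pi)$ be the number of sealed joints, and let $C^+_n\subset C_n$ consist
of the marked chains all of whose sealed joints have even size.

In the list for $C_3$ above, each of the chains $013|24$ and $02|134$ has one
sealed joint, of size $2$. The chain $03|1\bar24$ has a sealed joint of size
$3$, and the other chains have none. If we count the first two chains twice and
discard the third, then $\gamma_3$ turns into $K_3$. This is the general rule.

\begin{theorem}\label{th:flows}
The flows of the NLS hierarchy are given by
\begin{equation}\label{K}
 K_n=\sum_{\pi\in C^+_n}2^{s(\pi)}p(\pi).
\end{equation}
Thus the coefficient of a monomial (\ref{p}) is the number of marked chains
with the prescribed numbers $k_l,\bar k_l$, in which each sealed joint has even
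size and is painted in one of two colours.
\end{theorem}
\begin{proof}
By statement \ref{st:sym}, $K_n$ is the signed sum over all labelled walks of
length $n$ on the words $(qr)^dq$. Such a walk consists of level steps at
height $0$ and of excursions, which leave this height and end at the first
return to it. For the walk of a chain, the height between the moments $t$ and
$t+1$ is positive exactly when $t+\frac12$ lies in a joint. So the excursions
correspond to the joints, and their lengths are the sizes of the joints. A
joint is sealed exactly when no level step of its excursion, made at a state
$(a_j,b_i)$, has one of the two extreme labels $\xi_j$, $\xi_i$.

Reflect each negative excursion by the map $(a_j,b_i)\mapsto(a_i,b_j)$ and keep
its labels. By (\ref{plus}) and (\ref{minus}), the labels available at a
negative state are those available at the reflected state, except for the two
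extreme ones. Hence reflection is a bijection from the labelled negative
excursions onto the positive ones which give sealed joints. The sign of a
negative excursion is $-1$ to the number of its level steps, and this number
has the parity of its length.

Every labelled walk is thus turned into a marked chain $\pi$ with the same
monomial. The walks which give $\pi$ correspond to the subsets of its sealed
joints. The sum of their signs is
\[
 \prod_{J\text{ sealed}}\bigl(1+(-1)^{\operatorname{size}J}\bigr),
\]
which equals $2^{s(\pi)}$ for $\pi\in C^+_n$ and $0$ otherwise.
\end{proof}

The second equation in (\ref{nls}) needs no separate treatment. Induction in
(\ref{rec}) shows that the interchange $q\leftrightarrow r$ acts by
\begin{equation}\label{swap}
 K_n\leftrightarrow(-1)^n\bar K_n,\qquad U_n\leftrightarrow(-1)^{n+1}V_n.
\end{equation}

\begin{corollary}\label{c:supp}
Let $n=2d+\sum k_l+\sum\bar k_l$. The coefficient of the monomial (\ref{p}) in
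$K_n$ is zero if $n$ is odd and $k_0=\dots=k_d=0$. In all other cases it is
positive.
\end{corollary}
\begin{proof}
If all $k_l$ vanish, then all joints are sealed and their sizes add up to $n$.
This proves the first claim. The second is clear for $d=0$. For $d\ge1$, take
one up step, then $d-1$ pairs of steps `up, down', then one down step. This
single excursion visits all the states $(a_{l-1},b_l)$, where the labels
$\xi_{l-1},\eta_l,\xi_l$ are available. Insert all the required level steps at
these states. The resulting chain has one joint, of size $n$. If some $k_l$ is
positive, then an extreme label is used and the joint is not sealed. So the
chain lies in $C^+_n$ whenever $n$ is even or some $k_l$ is positive.
\end{proof}

\section{Modified Korteweg--de Vries hierarchy}

By (\ref{swap}), the flows with odd $n$ admit the reduction $q=r=v$. This is
the mKdV hierarchy. For a scalar field it begins with
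\begin{align*}
 v_{t_3}&=v_3+6v^2v_1,\\
 v_{t_5}&=v_5+(10v^2v_3+40vv_1v_2+10v_1^3)+30v^4v_1.
\end{align*}

\begin{corollary}\label{c:mkdv}
For odd $n$,
\[
 v_{t_n}=\sum_{\pi\in C^+_n}2^{s(\pi)}
 v_{k_0}v_{\bar k_1}v_{k_1}\cdots v_{\bar k_d}v_{k_d}.
\]
For a scalar field, every monomial of odd degree and weight $n+1$, where
$w(v_k)=k+1$, has a positive coefficient.
\end{corollary}
\begin{proof}
The formula is (\ref{K}). A monomial of odd degree and even weight contains a
derivative. Write this factor first and apply corollary \ref{c:supp}.
\end{proof}

For example, there are $11$ marked chains with the monomial $q_1r_1q_1$. Only
one of them, $014|2\bar356$, has a sealed joint, and this joint is odd. The
other ten account for the term $10v_1^3$.

The count by the number of blocks alone has a closed form. Split the level
steps as in statement \ref{st:BK} and choose the moments at which the list $B$
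is involved. On the word $(qr)^dq$ this gives
\[
 F_n(A,B)=\sum_{i+j=n-2d}\binom{n}{i+d}h_i(B)\,h_j(-A),
\]
where $h_i$ are the complete symmetric polynomials. Hence $\sum_nF_nz^n/n!$ is
the product of the divided differences of $y\mapsto e^{zy}$ at the nodes $B$
and at the nodes $-A$. Summing the coefficients means setting $a_l=2l$ and
$b_l=2l+1$, and then this product equals
\[
 e^z\frac{(e^{2z}-1)^d}{2^dd!}\cdot\frac{(1-e^{-2z})^d}{2^dd!}
 =\frac{e^z\sinh^{2d}z}{(d!)^2}.
\]
We obtain the following triangle for the NLS flows. Its odd rows belong to the
mKdV hierarchy.
\[
\begin{array}{c|llll|l}
 n\backslash d&0&1&2&3&\text{total}\\
 \hline
 1&1&   &    &   &1\\
 2&1&2  &    &   &3\\
 3&1&6  &    &   &7\\
 4&1&20 &6   &   &27\\
 5&1&60 &30  &   &91\\
 6&1&182&210 &20 &413\\
 7&1&546&1050&140&1737
\end{array}
\]

\section{Korteweg--de Vries hierarchy}

\subsection{Statistics of block sizes}

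In the notation of \cite{Adler15}, the KdV hierarchy is
$u_{t_{2m+1}}=D(g_{2m+1})$, where $f_1=g_1=u$ and
\begin{equation}\label{fg}
 f_{n+1}=D(f_n)+\sum_{s=1}^{n-1}f_sf_{n-s},\qquad
 g_{2m+1}=f_{2m+1}+2\sum_{s=1}^mg_{2s-1}f_{2m-2s+1}.
\end{equation}
Let us assign $u_{|\beta|-2}$ to a block $\beta$. The chains on
$[6]=\{1,\dots,6\}$ then add up to $f_5$:
\[
\begin{array}{cccc}
 u_4&6uu_2&5u_1^2&2u^3\\[3pt]
 123456&13|2456\quad1235|46&124|356\quad135|246&13|25|46\\
       &14|2356\quad1245|36&125|346\quad145|236&14|25|36\\
       &15|2346\quad1345|26&134|256&
\end{array}
\]

A partition without singletons is \emph{monotone} \cite{Claesson} if the minima
and the maxima put its blocks in the same order. Cutting it wherever two
consecutive blocks fail to overlap splits it into chains on consecutive
intervals. Let $c(\pi)$ be the number of these chains. Let $M_{2m}$ be the set
of monotone partitions of $[2m]$ without singletons in which every chain has an
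even number of elements.

\begin{theorem}\label{th:kdv}
The polynomials (\ref{fg}) are
\[
 f_n=\sum_{\pi\text{ a chain on }[n+1]}\ \prod_{\beta\in\pi}u_{|\beta|-2},
 \qquad
 g_{2m-1}=\sum_{\pi\in M_{2m}}2^{c(\pi)-1}\prod_{\beta\in\pi}u_{|\beta|-2}.
\]
For odd $n$, the substitution $q=u$, $r=1$ gives $\bar K_n=0$ and
$K_n=D(g_n)$. In particular, the flow $u_{t_n}$ is the sum (\ref{K}) over the
chains without marks.
\end{theorem}
\begin{proof}
For $q=u$, $r=1$ we have $\gamma_{n-1}=f_n$, and the chains with marks
contribute zero. So the first formula follows from theorem \ref{th:ric}.
Removing the last chain of a partition shows that the sums over $M_{2m}$
satisfy the second relation (\ref{fg}). This proves the second formula.

Now consider the walks for $\bar K_n$, which go from height $-1$ to height
$-1$. The substitution $r=1$ means $\eta_l=0$, so a level step at
$(a_{j+1},b_i)$ has weight $b_i-b_j$. This weight vanishes at height $-1$ and
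changes sign under the reflection $i\leftrightarrow j$. An excursion of length
$s$ above height $-1$ consists of an up step, a walk of length $s-2$ and
non-negative height, and a down step. Such excursions contribute
$\gamma_{s-2}=f_{s-1}$, and their reflections contribute $(-1)^sf_{s-1}$. Thus
$\bar K_n$ is the sum of the products $\prod_i2f_{s_i-1}$ over the compositions
of $n$ into even parts $s_i$. It follows that $\bar K_n=0$ and
$\bar K_{n+1}=2g_n$ for odd $n$. Then (\ref{rec}) gives
$2D(g_n)=D(U_n+V_n)=2K_n$.
\end{proof}

For instance, besides the chains listed above, $M_6$ contains $12|3456$,
$1234|56$, $12|35|46$ and $13|24|56$, each counted twice, and $12|34|56$,
counted four times. The total is $g_5=u_4+10uu_2+5u_1^2+10u^3$.

\subsection{Non-overlapping partitions}

The same walks give a direct statistic on the set $\Pi^*_n$ used in
\cite{Adler15}, which consists of the partitions of $[n]$ in which no two
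blocks overlap. Suppose that $\pi\in\Pi^*_n$ has $d$ multiplets, that is,
blocks of size at least two. The \emph{depth} of a singleton is $0$. The depth
of an inner element of a multiplet $\beta$ is the number of multiplets whose
supports contain $\beta$, including $\beta$ itself. For an element $t$ of
either kind, let $\ell(t)$ be its depth plus the number of multiplets which end
before $t$. Let $k_l$ be the number of such $t$ with $\ell(t)=l$.

\begin{corollary}
We have $f_{n+1}=\sum_{\pi\in\Pi^*_n}u_{k_0}u_{k_1}\cdots u_{k_d}$.
\end{corollary}
\begin{proof}
Following \cite{FS}, read the minima of multiplets as up steps, their maxima as
down steps, and the other elements as level steps. In a non-overlapping
partition a down step must close the most recently opened of the blocks which
are still open. So the partition is determined by the walk and the depths. At
the state $(a_j,b_i)$ exactly $j$ multiplets have ended, and the depth is any
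of the numbers $0,\dots,i-j$. Giving the $t$-th step the label $\xi_{\ell(t)}$
is therefore a bijection onto the walks of chains without marks. It remains to
apply theorem \ref{th:kdv}.
\end{proof}

\section{Commutativity of the flows}

Let $\partial_m$ be the derivation which commutes with $D$ and satisfies
$\partial_mq=K_m$, $\partial_mr=-\bar K_m$. In this section we use only the
description of these polynomials by walks. By the two preceding sections, the
results for odd times apply to the mKdV and KdV hierarchies as well.

For a sequence $\nu=(n_1,\dots,n_k)$ of non-negative integers, consider the
walks of length $n_1+\dots+n_k$ whose height is negative after
\[
 n_1,\quad n_1+n_2,\quad\dots,\quad n_1+\dots+n_{k-1}
\]
steps. Their total weights on all words are the symbols of four differential
polynomials, one for each choice of the first and the last letter. We arrange
these in a matrix $N_\nu$ and denote its upper left entry by $K_\nu$. For $k=1$
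there is no condition, so that
\[
 N_n=\begin{pmatrix}K_n&U_n\\V_n&\bar K_n\end{pmatrix}.
\]

\subsection{Two flows}

On the word $qrq$, the walks of length $3$ which start with the down step give
$K_{1,2}=qrq_1-qr_1q$. Those which end with the up step give
$K_{2,1}=q_1rq-qr_1q$. We see that
\[
 K_3-K_{1,2}-K_{2,1}=q_3+2D(qrq)=\partial_1K_2=\partial_2K_1.
\]
An identity of this form holds for any two flows.

\begin{theorem}\label{th:comm}
For all $m,n\ge0$,
\begin{equation}\label{comm}
 \partial_mN_n=N_{m+n}-N_{m,n}-N_{n,m}.
\end{equation}
The right-hand side is symmetric in $m$ and $n$, and therefore the flows
(\ref{nls}) commute.
\end{theorem}
\begin{proof}
Fix a word with the nodes $\sigma=(c_0,\dots,c_L)$. For $a\in A$, $b\in B$ put
$\varepsilon(a,b)=1$ and $\varepsilon(b,a)=-1$, and put $\varepsilon=0$ for two
nodes of the same list. The derivation $\partial_m$ replaces one factor $q_k$
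with $D^k(K_m)$ or one factor $r_k$ with $-D^k(\bar K_m)$. If the inserted word
lies between the nodes $c_s$ and $c_t$, then $D^k$ contributes $(c_t-c_s)^k$,
exactly as the replaced factor did. Hence the symbol of $\partial_mN_n$ is
\begin{equation}\label{lhs}
 \sum_{s<t}\varepsilon(c_s,c_t)\,F_m(c_s,\dots,c_t)\,
 F_n(c_0,\dots,c_s,c_t,\dots,c_L).
\end{equation}

Any linear order $\tau$ of all the nodes induces orders on $A$ and on $B$.
Consider the walks of length $m+n$ on these ordered lists whose state $(a,b)$
after $m$ steps has $a$ before $b$ in $\tau$. Let $\Phi(\tau)$ be their total
weight. We claim that two orders $\tau=(X,c,c',Y)$ and $\tau'=(X,c',c,Y)$,
which differ by an interchange of neighbours, satisfy
\begin{equation}\label{flip}
 \Phi(\tau)-\Phi(\tau')=\varepsilon(c,c')\,
 F_m(X\cup\{c,c'\})\,F_n(Y\cup\{c,c'\}).
\end{equation}
If $c$ and $c'$ belong to one list, they occupy the same position relative to
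the nodes of the other list. So the bijection of statement \ref{st:BK}
preserves the condition at time $m$, and both sides vanish. If they belong to
different lists, then $\tau$ and $\tau'$ have the same walks. The condition
changes only for the walks which are in the state formed by $c$ and $c'$ at
time $m$. Cutting these walks at that moment gives the product in (\ref{flip}).

Now reverse $\sigma$ by interchanges of neighbours. Move $c_0$ to the right
end, then move $c_1$ to the place just before $c_0$, and so on. Each pair
$c_s,c_t$ with $s<t$ is interchanged once, and at that moment $X$ consists of
$c_{s+1},\dots,c_{t-1}$. Adding the equalities (\ref{flip}), we find that
(\ref{lhs}) equals
\[
 \Phi(c_0,\dots,c_L)-\Phi(c_L,\dots,c_0).
\]
The first term counts the walks of non-negative height after $m$ steps, so it
is the symbol of $N_{m+n}-N_{m,n}$. Read the walks of the second term
backwards. They become the walks on $\sigma$ in which $b$ precedes $a$ after
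$n$ steps, and these give $N_{n,m}$.
\end{proof}

\subsection{Several flows}\label{s:several}

For $\nu=(n_1,\dots,n_k)$ and a fixed $m$, put
\[
 S(\nu)=\sum_{i=1}^kN_{n_1,\dots,n_i+m,\dots,n_k}
 -\sum_{i=0}^kN_{n_1,\dots,n_i,m,n_{i+1},\dots,n_k}.
\]
Up to signs, this is the quasi-shuffle product of $\nu$ and $(m)$. The role of
this product in the KP and NLS hierarchies was discovered in \cite{DM1,DM2}.
The next statement realizes it on walks, and so gives the expansion in
monomials.

\begin{statement}\label{st:shuffle}
We have $\partial_mN_\nu=S(\nu)$.
\end{statement}
\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$P=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. For
$i,j\ge0$ and any sequences $\lambda,\mu$, possibly empty,
\begin{equation}\label{cross}
 N_{\lambda,i+1,j,\mu}-N_{\lambda,i,j+1,\mu}=N_{\lambda,i}\,J\,N_{j,\mu}.
\end{equation}
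Indeed, the two terms on the left differ only in that one condition is imposed
after or before a certain step. A walk survives with the sign plus if this step
goes from height $0$ to $-1$, and with the sign minus if it goes from $-1$ to
$0$. Deleting this step cuts the walk into two walks. In the first case the
word is cut between $q$ and $r$, and in the second between $r$ and $q$.

We use induction on $k$ and, for fixed $k$, on $n_1$. The case $k=1$ is theorem
\ref{th:comm}. Let $\nu=(0,\mu)$ with $\mu$ non-empty. Then $N_\nu=PN_\mu$. The
terms $N_{m,\mu}$ and $-N_{m,0,\mu}$ of $S(\nu)$ cancel, and the other terms
add up to $PS(\mu)$. This settles the case $n_1=0$.

For the induction step, (\ref{cross}) and the Leibniz rule reduce the claim to
\begin{equation}\label{step}
 S(i+1,j,\mu)-S(i,j+1,\mu)=S(i)\,J\,N_{j,\mu}+N_i\,J\,S(j,\mu).
\end{equation}
Group the corresponding terms on the left in pairs. For the pair in which $m$
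is inserted between the first two entries, we apply (\ref{cross}) twice,
passing through $N_{i,m+1,j,\mu}$:
\[
 -N_{i+1,m,j,\mu}+N_{i,m,j+1,\mu}=-N_iJN_{m,j,\mu}-N_{i,m}JN_{j,\mu}.
\]
To each other pair we apply it once. The pairs in which $m$ is added to the
first entry or inserted before it give $(N_{i+m}-N_{m,i})JN_{j,\mu}$. The
remaining pairs give $N_iJ\bigl(S(j,\mu)+N_{m,j,\mu}\bigr)$. The sum of these
three contributions is the right-hand side of (\ref{step}).
\end{proof}

\begin{theorem}\label{th:mixed}
For $I\subset[k]$ let $n(I)=\sum_{i\in I}n_i$. Then
\[
 \partial_{n_1}\cdots\partial_{n_k}q
 =\sum_{(I_1,\dots,I_l)}(-1)^{l-1}K_{n(I_1),\dots,n(I_l)},
\]
where the sum is over all ordered partitions of the set $[k]$.
\end{theorem}
\begin{proof}
The case $k=1$ is the definition. Each ordered partition of $[k+1]$ arises in a
unique way from an ordered partition of $[k]$, by adding $k+1$ to a block or by
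inserting it as a new block. These two operations match the two sums in
$S(\nu)$ for $m=n_{k+1}$. The order of the derivations is immaterial by theorem
\ref{th:comm}.
\end{proof}

In particular, we obtain the Taylor series in $t_n$ of the solution with
arbitrary initial data. Let $e_k(Z)$ be the number of permutations of $[k]$
with the descent set $Z\subset[k-1]$. For a walk $w$ of length $kn$, let $Z(w)$
be the set of those $j\in[k-1]$ for which the height after $jn$ steps is
negative. Let $p(w)$ be the differential polynomial whose symbol is the weight
of $w$.

\begin{corollary}
For $k\ge1$,
\[
 \partial_n^kq=\sum_w(-1)^{|Z(w)|}e_k(Z(w))\,p(w),
\]
where $w$ runs over the walks of length $kn$ on all the words $(qr)^dq$.
\end{corollary}
\begin{proof}
Write each block of an ordered partition of $[k]$ in increasing order. This
identifies the ordered partitions whose blocks end at the positions
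$Z'\cup\{k\}$ with the permutations whose descent set is contained in $Z'$.
Denote their number by $\alpha(Z')$. By theorem \ref{th:mixed}, a walk $w$
enters with the coefficient $\sum_{Z'\subset Z(w)}(-1)^{|Z'|}\alpha(Z')$. By
inclusion and exclusion this equals $(-1)^{|Z(w)|}e_k(Z(w))$.
\end{proof}

\section{Conclusion}

Chains play the same role for the NLS, mKdV and KdV hierarchies as arbitrary
set partitions do for the potential Burgers hierarchy. They describe the flows
themselves, and the monomial is obtained by counting elements in the blocks.
The commutativity of the flows comes from one property of the underlying walks:
their total weight does not depend on the order of the nodes.

The question of \cite{Adler15} about the fifth order KdV-like equations is not
settled here. The Sawada--Kotera and Kaup--Kupershmidt equations have third
order spectral problems, which suggests three lists of nodes, but we do not
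know an analogue of the reflection used in theorem \ref{th:flows} for this
case. Also, our proof of commutativity combines bijections with a telescoping
sum. For the KdV and mKdV flows both sides of $\partial_mK_n=\partial_nK_m$
have non-negative coefficients, and a direct bijection between the objects
which they count remains to be found.

\end{document}
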